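\documentclass[aps,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\begin{document}

\title{Yang-Lee zeros of the $Q$-state Potts model leave the unit circle\\
at and below the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random-cluster representation is used to locate the Yang-Lee zeros of the
square-lattice Potts ferromagnet near $x=e^{\beta h}=1$, for every $Q\ge3$ and
every temperature $0<T\le T_c$. We prove that the limiting locus always
contains points outside the unit circle arbitrarily close to $x=1$. Below
$T_c$ the locus is locally a smooth curve, $\ln|x|=\kappa\theta^2+O(\theta^4)$
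with $\theta=\arg x$, and we give an exact formula for $\kappa>0$. At $T_c$,
for $Q=3$ and 4, a positive fraction of the zeros on every small scale lie at
a nonzero angle to the circle. No expansion in $T$ or $1/Q$ is used.
\end{abstract}
\maketitle

In zero field the phase transition of the ferromagnetic $Q$-state Potts
model~\cite{wu} on the square lattice is now well understood. It occurs at the
self-dual temperature~\cite{bd}. It is continuous for $Q\le4$~\cite{dst} and of
first order for $Q>4$~\cite{dg}, as Baxter found~\cite{bax}. Much less is
known in a magnetic field, and least of all when the field is complex.

Yang and Lee~\cite{yl} traced phase transitions to the zeros of the partition
function in the complex field plane, and proved that for the Ising ferromagnet
these zeros lie on the unit circle. Kim and Creswick~\cite{kc} computed the
zeros for $3\le Q\le8$ on lattices of side at most 12. Their extrapolations
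suggested that for $0<T\le T_c$ the limiting locus meets the unit circle only
at $x=1$, and they left the nature of the locus as an open question. Further
numerical studies followed~\cite{num}. The strongest rigorous results known to
us are those of Biskup, Borgs, Chayes, Kleinwaks and
Koteck\'y~\cite{b1,b2}, who identified the locus with complex coexistence
curves. For large $Q$ they confirmed the picture of Ref.~\cite{kc} along the
whole locus, and found zeros inside the circle just above $T_c$. Their theory
needs a convergent contour expansion, that is, very low temperature or very
large $Q$. In this paper we treat all $Q\ge3$ and all $0<T\le T_c$, in a
neighborhood of $x=1$ that does not shrink with the size of the lattice.

Let $Q\ge3$ be an integer and place spins $\sigma_i\in\{0,\dots,Q-1\}$ on an
$L\times L$ square $\Lambda_L$. If $E$ counts the bonds whose spins differ and
$M$ the sites with $\sigma_i=0$, the partition function is
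\be
Z_Q(x,y)=\sum_\sigma x^My^E,\qquad x=e^{\beta h},\quad y=e^{-\beta},
\ee
and the transition is at $y_c=1/(1+\sqrt Q)$. We allow {\it wired} boundary
conditions, in which all boundary spins are equal and their common value is
summed over. We also allow any boundary condition obtained by adding at most
one site, and $O(L)$ bonds among that site and the boundary sites. This covers
the free and periodic cases and the cylindrical and self-dual cases of
Ref.~\cite{kc}. The number of sites is $N_s$.

Write $x=e^z$ and $z=\xi+i\theta$, so that the unit circle is $\xi=0$. Let
$\mu_L$ give mass $1/N_s$ to each zero of $z\mapsto Z_Q(e^z,y)$, counted with
multiplicity. We denote by $\mu$ any subsequential limit of $\mu_L$, tested
against continuous functions of compact support, and call its support the
{\it locus}.

In the random-cluster representation a configuration of open and closed bonds
has weight $(y^{-1}-1)^{\#{\rm open}}Q^{\#{\rm clusters}}$. Coloring the
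clusters $\cC$ independently and uniformly gives the zero-field Potts model. We
use the FKG inequality, comparison of boundary conditions, the Markov property
and planar duality without further comment~\cite{gr}. Expectations are written
$\phi$, or $\phi^f_L$ and $\phi^w_L$ for the free and wired square. Let $K$ be
the number of sites connected to the boundary. The spontaneous magnetization
is $m=\lim L^{-2}\phi^w_L[K]<1$. Under $\phi_L^w$ each site is connected to
the boundary with probability at least $m$, and this probability tends to $m$
far from the boundary. We have $m>0$ for $y<y_c$~\cite{bd}, and at $y_c$
exactly when $Q>4$~\cite{dst,dg}. Put $q=1-2/Q$. The letters $c$ and $C$ stand
for positive constants, depending on $Q$ and $y$, that may change from line to
line.

\medskip
{\bf Theorem 1.} {\it Let $y=y_c$.

(a) If $Q=3$ or $4$, there is $c>0$ such that for all $0<r\le1$
\be
\mu\{cr\le|z|\le r,\ \xi\ge c|z|\}\ \ge\ c\,\mu\{|z|\le r\}\ >\ 0 .
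\ee
In particular the locus is not tangent to the unit circle at $x=1$.

(b) If $Q\ge5$, then as $z\to0$ along the locus}
\be\label{first}
\limsup\ \xi/|z|^2\ \ge\ \tfrac12q^2(1-m)\ >\ 0 .
\ee

{\bf Theorem 2.} {\it Let $0<y<y_c$. The limit $\chi=\lim L^{-2}\Var K$, taken
under $\phi^w_L$, exists. There are a square $R=\{|\xi|<r,\ |\theta|<r\}$ and
a $C^\infty$ function $\varphi$, positive for $0<|\theta|<r$, with
\be\label{kappa}
\varphi(\theta)=\kappa\theta^2+O(\theta^4),\qquad
\kappa=\frac{Q-2}{2Q}\,\frac{\chi}{m}\ \ge\ \frac{Q-2}{2Q}\,(1-m)>0,
\ee
such that the following hold.

(a) For all the boundary conditions above, $\mu_L$ converges in $R$ to the
same measure. Its support is the curve $\xi=\varphi(\theta)$. Its density with
respect to arc length is smooth and positive, and equals $m/2\pi$ at $z=0$.

(b) For wired boundary conditions and all large $L$, every zero in $R$ lies
strictly outside the unit circle.}
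\medskip

One global fact is elementary. The polynomial $Z_Q$ is monic in $x$ with
constant term $Z_{Q-1}(1,y)$, so the geometric mean of the moduli of its zeros
is $Z_{Q-1}(1,y)^{1/N_s}$, whose limit exceeds 1 for $y>0$. This average does
not say where the zeros leave the circle. It would allow the locus to follow
the circle along a whole arc through $x=1$, which the theorems exclude.

We start with the critical temperature. The idea is that the free energy in a
real field is not symmetric under $h\to-h$, and that only zeros outside the
circle can account for the asymmetry. (Scaling theory relates amplitude ratios
to the angle of the zeros in a similar way~\cite{ipz}.) Put $X=M-N_s/Q$ and
\be
g(s)=\tfrac1Q\,e^{(1-1/Q)s}+\tfrac{Q-1}Q\,e^{-s/Q}=1+\sum_{j\ge2}g_js^j .
\ee
Since $Q>2$, all $g_j$ are positive, and $1\le g(-s)<g(s)$ for $s>0$. The
zero-field average of $e^{zX}$ is
$\langle e^{zX}\rangle=\phi[\prod_\cC g(z|\cC|)]$. If the boundary spins are
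fixed to the value $a$, it is instead $\phi^w_L[W_a(z)]$, where
\be\label{W}
W_a(z)=e^{(\delta_{a0}-1/Q)zK}\prod{}'g(z|\cC|)
\ee
and the product omits the boundary cluster. For real $t$ the functions
$P_L(t)=N_s^{-1}\ln\langle e^{tX}\rangle$ converge to a convex function $P(t)$
with $0\le P(t)\le|t|$. The limit is the same for all boundary conditions,
fixed ones included, because they change $\ln Z_Q$ by $O(L)$.

Let $t>0$. The function $G=\ln g$ is convex and vanishes at 0, and it obeys
$G(s)\le(1-1/Q)s$ and $G(-s)\le s/Q$ for $s>0$. Hence $\prod g(t|\cC|)$,
$W_0(t)$ and $W_1(-t)$ cannot decrease when two clusters merge. Tile a large
square by $n\times n$ squares. Closing the bonds between the tiles, or opening
all bonds among their boundary sites, gives
\be\label{box}
n^{-2}\ln\phi^f_n\Big[\prod g(t|\cC|)\Big]\ \le\ P(t)\ \le\
n^{-2}\ln\phi^w_n[W_0(t)] .
\ee
Next, $W_0(t)\ge W_1(-t)e^{qtK}$, and $e^{qtK}$ is a product over sites of
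increasing functions. The FKG inequality therefore gives
\be\label{odd}
\Delta(t):=P(t)-P(-t)\ \ge\ \ln[1+m(e^{qt}-1)]\ \ge\ mqt .
\ee
Letting $t\to0$ and then $n\to\infty$ in (\ref{box}) shows that
$P'(0+)\le(1-1/Q)m$. Jensen's inequality for $W_1(-t)$ shows that
$P(-t)\ge mt/Q$. Together with (\ref{odd}) these bounds force
\be\label{slopes}
\Delta'(0+)=mq,\qquad P(t)+P(-t)=mt+o(t).
\ee

We now relate $\Delta$ to the zeros. Let $\nu(r)=\mu\{|z|\le r\}$. Since
$|\langle e^{zX}\rangle|\le\langle e^{\xi X}\rangle$, Jensen's formula and the
limit $L\to\infty$ give
\be\label{jensen}
\int_0^r\frac{\nu(s)}s\,ds\le\frac1{2\pi}\int_0^{2\pi}P(r\cos\psi)\,d\psi,
\qquad\mbox{so}\qquad \nu(r)\le P(er)\le er .
\ee
The bound $er$ also holds for each $\mu_L$. The function
$\langle e^{zX}\rangle$ is entire of order one, and at fixed $L$ its zeros
have bounded real part. By Hadamard's factorization,
\be\label{had}
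P_L(t)-P_L(-t)={\rm const}\times t+\int\ln\Big|\frac{z-t}{z+t}\Big|\,d\mu_L(z).
\ee
For $b>0$ let $k_b(t)=4bt/[\pi(t^2+b^2)^2]$, so that
$\int_0^\infty t\,k_b(t)\,dt=1$. The integral of $\ln|z-t|$ over the real line
against the Poisson kernel $b/[\pi(t^2+b^2)]$ is $\ln|\xi+i(|\theta|+b)|$.
Differentiating this in $\xi$ gives
\be
\int_0^\infty k_b(t)\ln\Big|\frac{z-t}{z+t}\Big|\,dt
=-\frac{2\xi}{\xi^2+(|\theta|+b)^2}.
\ee
For each $z$ the integrand has a fixed sign, so (\ref{had}) can be integrated
term by term. With $J(b)=\int_0^\infty k_b(t)\Delta(t)\,dt$ and $0<b'<b$ we
obtain the sum rule
\be
J(b)-J(b')=2\int\Big[\frac{\xi}{\xi^2+(|\theta|+b')^2}
-\frac{\xi}{\xi^2+(|\theta|+b)^2}\Big]d\mu .
\ee
The limit $L\to\infty$ is justified here because the bracket is continuous and
$O(|z|^{-2})$ at infinity. The bracket has the sign of $\xi$. We discard the
region $\xi\le0$, use $\xi^2+(|\theta|+b)^2\le(|z|+b)^2$, and let $b'\to0$.
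Since $J(b')\to\Delta'(0+)$, we find
\be\label{key}
J(b)-mq\ \le\ 2\int_{\xi>0}\frac{\xi}{|z|^2}\,
\min\Big(1,\frac{2b}{|z|}\Big)\,d\mu .
\ee

{\it Proof of Theorem 1(b).} By (\ref{odd}), $\Delta(t)-mqt$ is nonnegative,
and it is at least $\frac12m(1-m)q^2t^2-O(t^3)$ near 0. As $b\to0$, the left
side of (\ref{key}) is thus at least
$[\frac12m(1-m)q^2-o(1)]\,(4b/\pi)\ln(1/b)$.
Suppose that $\eta>0$ and that $\xi\le\eta|z|^2$ on the part of the locus with
$|z|\le r_0$. Integration by parts bounds the right side of (\ref{key}) by
$4\eta b\int_{2b}^{r_0}\nu(r)r^{-2}dr+O(b)$. By (\ref{slopes}) and
(\ref{jensen}), $\int_0^r\nu(s)s^{-1}ds\le mr/\pi+o(r)$. A second integration
by parts then gives the bound $[\eta m+o(1)]\,(4b/\pi)\ln(1/b)$. Since $m>0$,
it follows that $\eta\ge\frac12q^2(1-m)$. $\square$

Planarity played no part in this argument. Thus (\ref{first}) also holds for
free or periodic cubes in any dimension $d\ge2$, at every $y>0$ for which
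$m>0$.

{\it Proof of Theorem 1(a).} Now $m=0$, and we need another lower bound on
$\Delta$. For $s>0$ the function $G(s)-G(-s)$ is positive, and is of exact
order $s^3$ at 0 and $s$ at infinity. The function $G(s)-\frac14G(2s)$ is
$O(s^3)$ at 0 and $O(s)$ at infinity. Hence, for some $0<\eta_0<1$ and all
$s>0$, $G(-s)\le(1-\eta_0)G(s)+\frac14\eta_0G(2s)$. H\"older's inequality
transfers this bound to $P$, so
$\Delta(t)\ge\eta_0[P(t)-\frac14P(2t)]$. After a change of variable,
\be\label{J}
J(b)\ \ge\ \frac{4\eta_0}\pi\int_0^\infty
\Big[\frac{bt}{(t^2+b^2)^2}-\frac{bt}{(t^2+4b^2)^2}\Big]P(t)\,dt
\ \ge\ c\,\frac{P(b)}b ,
\ee
because the bracket is positive and $P$ is nondecreasing for $t>0$.

We next show that $P$ scales regularly. Let $\pi_1(n)$ be the wired
probability that the center of $[-n,n]^2$ is connected to its boundary, with
$\pi_1(0)=1$. We use two standard consequences of the crossing estimates at
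$y_c$ for $Q\le4$~\cite{dst,dm}. For $1\le k\le n$,
\be\label{rsw}
c\Big(\frac kn\Big)^{1/2}\le\frac{\pi_1(n)}{\pi_1(k)}\le C\Big(\frac kn\Big)^{c},
\qquad \phi^f_n\Big[\sum|\cC|^2\Big]\ge c\,n^4\pi_1(n)^2 .
\ee
(The exponent $1/2$ arises because an interface crossing a box of size $n$
visits one of $O(n/k)$ boxes of size $k$, while by FKG and self-duality the
probability of an open and a dual arm is at most of order the square of the
one-arm probability. The last bound comes from joining two arms by a circuit.)

The moments of $X$ in $\Lambda_n$ with boundary spins 0 are estimated by a
familiar method~\cite{mom}. Given sites $v_1,\dots,v_k$, let $d_i$ be the
distance, in the maximum norm, from $v_i$ to the nearest other $v_j$ or to the
boundary. The average of $\prod_i(\delta_{\sigma_{v_i}0}-1/Q)$ over colorings
vanishes unless each $v_i$ is connected to another $v_j$ or to the boundary.
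Wiring disjoint boxes around the $v_i$ shows that this event has probability
at most
\be
\prod_i\pi_1(\lfloor d_i/3\rfloor)\le[C\pi_1(n)]^k\prod_i\Big(\frac n{1+d_i}\Big)^{1/2}.
\ee
Draw an arrow from each $i$ to the object that realizes $d_i$, breaking ties
in favor of the boundary and then of the smallest index. There are at most
$k^k$ such diagrams, and all their cycles have length two. For each diagram,
sum over the positions starting from the leaves. Each sum costs at most
$Cn^2$, since the exponent of the distance is $1/2$ for a single arrow and 1
for a cycle. Thus $|\langle X^k\rangle|\le[Ckn^2\pi_1(n)]^k$.

Put $t_n=c_0/[n^2\pi_1(n)]$ with $c_0$ small. The moment bound gives
$\phi_n^w[W_0(t_n)]\le2$. Also $\prod g(t|\cC|)\ge1+g_2t^2\sum|\cC|^2$. So
(\ref{box}) and (\ref{rsw}) give $cn^{-2}\le P(t_n)\le Cn^{-2}$, while
$c(n/k)^{3/2}\le t_k/t_n\le C(n/k)^{2-c}$ for $k\le n$. We interpolate by
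monotonicity, and use $P(s)\le s$ for $s\ge1$. For $0<b\le1$ this yields
$P(b)>0$ and
\be\label{reg}
P(s)\le C(s/b)^{1+c}P(b)\quad(s\le b),\qquad
P(s)\le C(s/b)^{4/3}P(b)\quad(s\ge b).
\ee

Inequalities (\ref{key}) and (\ref{J}) combine to give
\be
c_1P(b)\le\int_{\xi>0}\frac\xi{|z|}\,\min\Big(\frac b{|z|},\frac{b^2}{|z|^2}\Big)d\mu
\ee
with $c_1>0$. By (\ref{jensen}) and (\ref{reg}), the integral of the minimum
alone over the annulus $2^{j-1}b<|z|\le2^jb$ is at most $C2^{-c|j|}P(b)$, for
every integer $j$. We can therefore fix $\eta>0$ and $j_0$, independent of
$b$, so that the region $\xi<\eta|z|$ and the annuli with $|j|\ge j_0$
together contribute at most $\frac12c_1P(b)$. The integrand is bounded on the
remaining region, which must then have mass at least $cP(b)$. Take
$b=2^{-j_0}r$. Since $\nu(r)\le P(er)\le CP(b)$, the claim follows. $\square$

We turn to $0<y<y_c$. We follow the truncation scheme of Pirogov-Sinai theory
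due to Zahradn\'\i k and to Borgs and Imbrie~\cite{ps}, as used for zeros in
Ref.~\cite{b2}. Near $y_c$ the usual cluster expansion for the contours is not
available. We replace it by a perturbation of the zero-field dual
random-cluster measure, which need not be dilute.

Regard the sites as the unit squares of the dual lattice, and call a dual edge
present when the bond that it crosses is closed. For a finite set $A$ of dual
vertices, let $\phi_A$ be the free random-cluster measure on the dual edges
with both ends in $A$, with edge weight $Qy/(1-y)$ and cluster weight $Q$. Let
$\partial A$ be the set of outside neighbors of $A$. A {\it contour} $\gamma$
is a finite connected subgraph of the dual lattice, and $|\gamma|$ is its
number of vertices. The dual model is subcritical~\cite{bd}, so the volume of
the cluster $\gamma_v$ of a vertex $v$ has an exponential tail~\cite{hu}. By
monotonicity in $A$ there is $\lambda>0$ such that
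\be\label{tail}
\phi_A\big[e^{5\lambda|\gamma_v|}\big]\le C\qquad\mbox{for all $A$ and $v\in A$.}
\ee
A {\it weight} is a translation-invariant complex function $w$ on contours
that equals 1 on single vertices. Set
\be
\|w\|=\sup_\gamma|w(\gamma)|e^{-\lambda|\gamma|},\qquad
\Xi_w(A)=\phi_A\Big[\prod_{{\rm clusters}\ \gamma}w(\gamma)\Big].
\ee

{\bf Lemma 1.} {\it On some ball $\|w-1\|<\delta_*$ no $\Xi_w(A)$ vanishes, and
there is a holomorphic function $f[w]$, real for real $w$, with $f[1]=0$ and}
\be\label{L1}
\big|\ln\Xi_w(A)-f[w]\,|A|\big|\le C\|w-1\|\,|\partial A|,\qquad
|f[w]-f[w']|\le C\|w-w'\| .
\ee

The proof combines a disagreement coupling~\cite{vm} with Dobrushin's
induction on volumes~\cite{do}. Other routes from couplings to analyticity are
given in Refs.~\cite{ott,ss}. For our purpose it is essential that $w$ may grow
exponentially with $|\gamma|$.

{\it Proof.} The measure $\phi_{A\setminus v}$ is $\phi_A$ conditioned on $v$
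being isolated. Sample $\omega$ from $\phi_A$ and $\omega'$ from
$\phi_{A\setminus v}$ edge by edge, with a common uniform random number for
each edge. Always choose next an edge touching the part of the
$\omega$-cluster of $v$ found so far. By monotonicity $\omega'\le\omega$. When
this cluster is complete, with vertex set $V$, all edges leaving $V$ are absent
in both configurations. Both then have conditional law $\phi_{A\setminus V}$
on the rest. If $U$ and $U'$ are the products of $w$ over the clusters of
$\omega$ and $\omega'$ in $V$, then
\be\label{rec}
\Xi_w(A)-\Xi_w(A\setminus v)={\mathbb E}\big[(U-U')\,\Xi_w(A\setminus V)\big].
\ee
For $\delta_*\le\lambda$, both $|U-1|$ and $|U'-1|$ are at most
$e^{\lambda|V|}(e^{\delta_*|V|}-1)\le(\delta_*/\lambda)e^{2\lambda|V|}$.
We claim that $\Xi_w(A)/\Xi_w(A\setminus v)=e^{r(A,v)}$ with $|r|\le\lambda$.
If this holds for smaller sets, then
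$|\Xi_w(A\setminus V)|\le e^{\lambda|V|}|\Xi_w(A\setminus v)|$. By
(\ref{rec}) and (\ref{tail}) the ratio is then within $C\delta_*$ of 1, which
closes the induction for small $\delta_*$.

Next we show that $r(A,v)$ depends weakly on distant vertices. Let $I$ be the
indicator that $v$ is isolated, and put
$Y_w(A)=\phi_A[I\prod w(\gamma)]/\Xi_w(A)$. Then $Y_w(A)=Y_1(A)e^{-r(A,v)}$ and
$c\le Y_1\le1$. Run the coupling from another vertex $v'\in A$, and write
$Y'=Y_w(A\setminus v')$. Since $(I-Y')\prod w(\gamma)$ has mean zero under
$\phi_{A\setminus v'}$,
\begin{align}
[Y_w(A)-Y']\,\Xi_w(A)={}&
{\mathbb E}\big[(U-U')\,[Y_w(A\setminus V)-Y']\,\Xi_w(A\setminus V);\ v\notin V\big]\nonumber\\
&+{\mathbb E}\big[[U(I(\omega)-Y')-U'(I(\omega')-Y')]\,\Xi_w(A\setminus V);\ v\in V\big].
\end{align}
Let $\Theta$ be the maximum of $e^{\lambda|v-v'|}|Y_w(A)-Y_w(A\setminus v')|$
over $v'$ and over the subsets $A\ni v,v'$ of a given finite set. In the first
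term, removing the vertices of $V$ one at a time gives
$|Y_w(A\setminus V)-Y'|\le\Theta|V|e^{\lambda|V|-\lambda|v-v'|}$. In the
second term $|V|\ge|v-v'|$. So (\ref{tail}) gives
$\Theta\le C\delta_*\Theta+C$, and $\Theta\le C$ for small $\delta_*$. Using
this for both $w$ and 1, we get
\be
|r(A,v)-r(A\setminus v',v)|\le Ce^{-\lambda|v-v'|}.
\ee

Finally, let $A_v$ be the part of $A$ up to and including $v$ in lexicographic
order, so that $\ln\Xi_w(A)=\sum_{v\in A}r(A_v,v)$. As $A$ increases to the
whole lattice, $r(A_v,v)$ converges uniformly in $w$ to a limit $f[w]$ that is
independent of $v$. The total error is at most
$C\sum_{v\in A}\sum_{v'\notin A}e^{-\lambda|v-v'|}\le C|\partial A|$. All these
functions are holomorphic in $w$ and vanish at $w=1$. Schwarz's lemma and
Cauchy's estimate along complex lines give (\ref{L1}), after halving
$\delta_*$. $\square$

A {\it hole} of a contour is a bounded component of its complement in the
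plane, and any such set $D$ is called a {\it domain}. The square $\Lambda_L$
is an example. Let $|D|$ be the number of sites in $D$, $A(D)$ the set of dual
vertices in $D$, and $|\partial D|$ the number of dual vertices on its
boundary. With diameters in the maximum norm, $\diam\gamma<|\gamma|$ and
\be\label{geo}
\sum_{D\ {\rm hole\ of}\ \gamma}|\partial D|\le4|\gamma|,\qquad
0\le|D|-|A(D)|\le|\partial D|,\qquad |D|\le|\partial D|\diam D .
\ee
Let $F_a(D)$ be the zero-field average of $x^M$ in $D$ when all spins touching
the boundary of $D$ are fixed to $a$. By symmetry only $a=0,1$ are needed. Put
$\bar F=[F_0+(Q-1)F_1]/Q$, $x_0=x$ and $x_1=1$.

With this boundary condition the dual configuration has law $\phi_{A(D)}$.
Condition on its outermost contours. The sites along the boundary of each of
their holes $D'$ belong to one open cluster, whose color is uniform. Therefore
$F_a(D)=x_a^{|D|}\phi_{A(D)}[\prod_{D'}x_a^{-|D'|}\bar F(D')]$. Multiplying and
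dividing by $F_a(D')$ and iterating, we obtain
\be\label{poly}
F_a(D)=x_a^{|D|}\,\Xi_w(A(D)),\qquad
w(\gamma)=\prod_{D'\ {\rm hole\ of}\ \gamma}\frac{\bar F(D')}{F_a(D')},
\ee
provided that no denominator vanishes for the contours in $A(D)$.

Let $\epsilon=\lambda/8$. Call $D$ {\it $a$-good} if $F_a(D)\ne0$ and
$|F_{1-a}(D)|\le e^{\epsilon|\partial D|}|F_a(D)|$. Define $w_a(\gamma)$ by
restricting the product in (\ref{poly}) to $a$-good holes. Then
$|w_a(\gamma)|\le e^{\lambda|\gamma|/2}$, and $w_a(\gamma)\to1$ as $z\to0$ for
each $\gamma$. Hence
\be
\delta:=\rho+\max_a\sup_{|z|\le\rho}\|w_a-1\|\ \to\ 0\qquad(\rho\to0).
\ee
We work in the disk $|z|\le\rho$ with $\rho$ small. In the next two lemmas the
constants do not depend on $\rho$. Put
\be
f_a=\delta_{a0}z+f[w_a],\qquad u=\max_a\re f_a,\qquad \alpha_a=u-\re f_a\ge0 .
\ee
These quantities are all $O(\delta)$.

\medskip
{\bf Lemma 2.} {\it For small $\rho$, every domain $D$ and $a=0,1$:

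(i) $|F_a(D)|\le\exp(u|D|+C\delta|\partial D|)$.

(ii) If $\alpha_a\diam D\le\epsilon/2$, then $D$ is $a$-good, (\ref{poly})
holds with $w=w_a$, and $F_a(D)=\exp[f_a|D|+O(\delta|\partial D|)]$.

(iii) If $\alpha_aL>\epsilon/2$ and $L\ge8$, then
$|F_a(\Lambda_L)|\le\exp(uL^2+C\delta L-\epsilon L/8)$.}
\medskip

{\it Proof.} We use induction on $\diam D$. For smaller domains we use (i)
only with $C\delta$ replaced by $\epsilon/4$, so the constant does not grow.
Write $\alpha=\alpha_a$, and call a contour {\it large} if
$\alpha\diam\gamma>\epsilon/2$. By induction, all holes of the other contours
in $A(D)$ are $a$-good. With Lemma 1 this gives the two formulas in (ii), and
it gives (i) if $\alpha=0$.

Let $\alpha>0$. Let $w^s$ be $w_a$ with its values on large contours replaced
by 0. Let $w^-$ and $w^+$ equal 0 and $e^{4\epsilon|\gamma|}$, respectively,
on large contours, and 1 on the others. The norms of $w^s-w_a$ and $w^\pm-1$
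are at most $e^{-\lambda\epsilon/(4\alpha)}$, which is $o(\alpha)$ as
$\rho\to0$. So we may assume
\be\label{close}
|f[w^s]-f[w_a]|\le\alpha/4,\qquad |f[w^+]-f[w^-]|\le\alpha/4 .
\ee
We decompose according to the family $\cG$ of outermost large contours. Let
$p(\cG)$ be the probability that all members of $\cG$ are clusters. Let $\ell$
be their total number of vertices, let $D'$ run over their holes, and let $A'$
be the part of $A(D)$ outside them and their holes. Thus
$|A(D)|=|A'|+\ell+\sum|A(D')|$ and $|\partial A'|\le|\partial D|+\ell$. Only a
large contour can surround a large one, so the resummation (\ref{poly}) can be
carried out within $A'$. This gives
\begin{align}
F_a(D)&=\sum_\cG p(\cG)\,x_a^{|D|-\sum|D'|}\,\Xi_{w^s}(A')\prod\bar F(D'),\\
\Xi_{w^+}(A(D))&=\sum_\cG p(\cG)\,e^{4\epsilon\ell}\,\Xi_{w^-}(A')\prod\Xi_{w^+}(A(D')).
\end{align}
In the first identity we use (\ref{L1}), (\ref{geo}), (\ref{close}) and the
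induction hypothesis. In the second, whose terms are positive, we use
(\ref{L1}) and (\ref{close}) and divide by $\exp(f[w^+]|A(D)|)$. The results
are
\begin{gather}
|F_a(D)|\le e^{u|D|+C\delta|\partial D|}\sum_\cG p(\cG)\,
e^{-3\alpha|A'|/4+(\epsilon+C\delta)\ell},\\
\sum_\cG p(\cG)\,e^{-\alpha|A'|/4+(4\epsilon-C\delta)\ell}\le e^{C\delta|\partial D|}.
\end{gather}
For small $\delta$ they imply
\be
|F_a(D)|\le e^{u|D|+C\delta|\partial D|}\max_\cG e^{-\alpha|A'|/2-2\epsilon\ell},
\ee
which proves (i) for both values of $a$. For $D=\Lambda_L$ we have
$|A'|\ge(L-1)^2-\ell^2$. So $\ell\ge L/2$ or $|A'|\ge L^2/2$, which proves
(iii). Under the hypothesis of (ii) we now have
$|F_{1-a}/F_a|\le\exp(\alpha|D|+C\delta|\partial D|)\le e^{\epsilon|\partial D|}$
by (\ref{geo}). Thus $D$ is $a$-good. $\square$

By Lemma 2, $u$ is the uniform limit of $L^{-2}\ln\max_a|F_a(\Lambda_L)|$, and
so it is continuous. The set $\{\alpha_a=0\}$ is closed. Indeed, the bounds
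$|F_a(D)|\ge\exp(u|D|-C\delta|\partial D|)$ persist at its limit points. With
(i) they make every domain $a$-good there, and then (\ref{poly}) and
(\ref{L1}) give $\re f_a=u$. Hence the coexistence set
\be
\Gamma=\{|z|\le\rho/2:\ \alpha_0=\alpha_1=0\}
\ee
is closed. It contains $z=0$.

\medskip
{\bf Lemma 3.} {\it For small $\rho$, if $z_0\in\Gamma$ and
$|z-z_0|<\rho/(2n)$, then at $z$ every domain of diameter at most $n$ is both
0-good and 1-good.}
\medskip

{\it Proof.} Let $w_a^k$ equal $w_a$ on contours of diameter at most $k$, and 1
on the others. Put $f_a^k=\delta_{a0}z+f[w_a^k]$. Then $w_a^0=1$, and both
$w_a-w_a^{k-1}$ and $w_a^k-w_a^{k-1}$ have norm at most
$\tau_k=\min(\delta,2e^{-\lambda k/2})$. By induction on $n$, for $1\le k<n$
the difference $f_a^k-f_a^{k-1}$ is holomorphic in $|z-z_0|<\rho/(2k)$, where
it is bounded by $C\tau_k$. Schwarz's lemma, applied to each difference, gives
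\be
|f_a^{n-1}(z)-f_a(z_0)|\le|z-z_0|+C\sum_{k<n}\frac kn\,\tau_k+C\tau_n
\le\frac1n\Big(\rho+C\sum_{k\ge1}k\tau_k\Big)\le\frac\epsilon{4n}
\ee
for small $\rho$, uniformly in $n$. A domain $D$ of diameter at most $n$
contains only contours of smaller diameter, so (\ref{poly}) holds with
$w=w_a^{n-1}$. Thus $F_0(D)$ and $F_1(D)$ are nonzero. Since
$\re f_0(z_0)=\re f_1(z_0)$,
$\big|\ln|F_0/F_1|\big|\le\epsilon|D|/(2n)+C\delta|\partial D|\le\epsilon|\partial D|$.
$\square$

{\it Proof of Theorem 2.} Fix $\rho$ small, and let $d(z)$ be the distance to
$\Gamma$. We first replace the $f_a$ by smooth functions. Choose smooth
cutoffs $0\le\zeta_k\le1$ that equal 1 for $d\le\rho/(8k)$, vanish for
$d\ge\rho/(4k)$, and have $j$th derivatives $O(k^j)$. Put
\be
\tilde w_a=1+\sum_{k\ge1}\zeta_k\,(w_a^k-w_a^{k-1}),\qquad
\tilde f_a=\delta_{a0}z+f[\tilde w_a].
\ee
The terms live on disjoint sets of contours, so $\|\tilde w_a-1\|\le\delta$. By
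Lemma 3 the $k$th difference is holomorphic for $d<\rho/(2k)$, and its norm is
at most $2e^{-\lambda k/2}$. By Cauchy's estimates the series converges in
norm together with all its derivatives. So $\tilde w_a$ and $\tilde f_a$ are
$C^\infty$. Their Taylor series at 0 contain only powers of $z$, with real
coefficients. Moreover
\be\label{flat}
\|\tilde w_a-w_a\|+|\tilde f_a-f_a|\le Ce^{-c/d(z)},
\ee
where the right side is 0 on $\Gamma$.

Let $B_L(w)=\ln\Xi_w(A(\Lambda_L))-L^2f[w]$. This holomorphic function is
bounded by $CL$, is real for real $w$, and vanishes at $w=1$. For $z$ close
enough to 0 we have $\ln F_a(\Lambda_L)=L^2\tilde f_a+B_L(\tilde w_a)$. Hence
the derivatives of $L^{-2}\ln F_a(\Lambda_L)$ at 0 converge to those of
$\tilde f_a$. By (\ref{W}), the first two derivatives of $\ln(F_0/F_1)$ at 0
are $\phi_L^w[K]$ and $[(1-1/Q)^2-1/Q^2]\Var K=q\Var K$. Thus $\chi$ exists, and
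\be\label{H}
H:=\tilde f_0-\tilde f_1=mz+\tfrac12q\chi z^2+c_3z^3+O(|z|^4)
\ee
with $c_3$ real. By FKG, $\Var K$ is at least the sum of the variances of the
indicators that make up $K$, so $\chi\ge m(1-m)$. The implicit function theorem
now shows that, in a small square $R$, the set $\re H=0$ is a smooth curve
$\xi=\varphi(\theta)$ obeying (\ref{kappa}).

By (\ref{flat}), $\Gamma\cap R$ is contained in this curve. If it missed a
point of the curve, $R\setminus\Gamma$ would be connected. But
$R\setminus\Gamma$ is the disjoint union of the open sets where $\alpha_0>0$
and where $\alpha_1>0$, and both are nonempty because
$\re(f_0-f_1)=m\xi+O(|z|^2)$. So $\Gamma\cap R$ is the whole curve. To its
right $\alpha_0=0$, and to its left $\alpha_1=0$.

On each side, Lemma 2(ii) makes $u$ a uniform limit of harmonic functions
$L^{-2}\ln|F_a(\Lambda_L)|$. As $u$ is subharmonic in $R$, its Laplacian is a
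measure carried by the curve. By (\ref{flat}), $u$ differs from
$\max_a\re\tilde f_a$ by $O(d^2)$. Testing against cutoffs that shrink to the
curve shows that the two Laplacians have the same restriction to it. Thus
$\nabla^2u/2\pi$ has density $|\nabla\re H|/2\pi$ with respect to arc length.
This is smooth and positive for small $R$, and equals $m/2\pi$ at 0.

To prove (a), it remains to show that $u_L=N_s^{-1}\ln|Z_Q(e^z,y)/Z_Q(1,y)|$
tends to $u$ in $L^1_{\rm loc}(R)$, because $\mu_L=\nabla^2u_L/2\pi$. We claim
that
\be\label{up}
u_L\le u+C/L .
\ee
In the wired case the ratio of partition functions is $\bar F(\Lambda_L)$, and
(\ref{up}) follows from Lemma 2(i). In the other cases, add the boundary
circuit of $\Lambda_L$ to the present dual edges, and let $\gamma$ be the
component that contains it. Condition on $\gamma$, on the added bonds, and on
the colors of the added site and of the clusters that line the holes of
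$\gamma$. The holes are then independent and have constant boundary spins. By
Lemma 2(i) the ratio has modulus at most
$Ce^{uL^2}\phi[e^{\epsilon|\gamma|}]$. The dual configuration on $A(\Lambda_L)$
has density at most $e^{CL}$ with respect to $\phi_{A(\Lambda_L)}$, since there
are only $O(L)$ other bonds. Apart from the circuit, the vertices of $\gamma$
lie in the clusters, in this configuration, of the $O(L)$ vertices adjacent to
the circuit. Revealing those clusters one by one and using (\ref{tail}) gives
$\phi[e^{\epsilon|\gamma|}]\le e^{CL}$. This proves (\ref{up}).

The $u_L$ are subharmonic, uniformly bounded above in $R$, and zero at $z=0$.
Every subsequence therefore has a further subsequence that converges in
$L^1_{\rm loc}$ to a subharmonic function $u_*$, and along it
$\limsup u_L\le u_*$ at every point~\cite{ho}. By (\ref{up}), $u_*\le u$. For
real $z$ the limit of $u_L$ does not depend on the boundary condition, and in
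the wired case it is $u$. So $u_*=u$ on the real axis. On each side of the
curve, the subharmonic function $u_*-u$ thus attains its maximum 0 at an
interior point, and it vanishes identically. This proves (a).

For (b), let $z\in R$ with $\xi\le0$. If $R$ is small, (\ref{flat}) and
(\ref{H}) give $\alpha_1=0$ and $\alpha_0\ge c(|\xi|+|z|^2)$. By Lemma 2(ii),
$|F_1(\Lambda_L)|\ge\exp(uL^2-C\delta L)$. If $\alpha_0L>\epsilon/2$, Lemma
2(iii) gives $|F_0|\le|F_1|$, since $\delta$ is small. Otherwise Lemma 2(ii)
applies to both phases, and
\be
\ln|F_0/F_1|=-\alpha_0L^2+\re[B_L(w_0)-B_L(w_1)] .
\ee
By (\ref{flat}), $w_a=1+z\dot w_a+O(|z|^2)$ in norm, with $\dot w_a$ real. Hence
$|\re B_L(w_a)|\le CL(|\xi|+|z|^2)\le CL\alpha_0$, and again $|F_0|\le|F_1|$ for
large $L$. In both cases $|F_0+(Q-1)F_1|\ge(Q-2)|F_1|>0$. $\square$

We conclude that for every $Q\ge3$ and $0<T\le T_c$ the locus departs from the
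unit circle, on the outside, in every neighborhood of $x=1$. Below $T_c$ the
behavior proposed by Kim and Creswick holds throughout such a neighborhood,
and the departure is governed by the fluctuations of the infinite cluster. Two
questions are not settled here. At $T_c$ we have not shown that the nearby
zeros form a curve, or that all of them lie outside the circle. Nor have we
excluded that, beyond the range of Refs.~\cite{b1,b2}, the locus returns to
the circle far from $x=1$.

\end{document}
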